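\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amssymb,mathtools}
\usepackage[letterpaper,margin=1.2in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\CP}{\mathbb{CP}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sm}{\setminus}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\wind}{wind}

\begin{document}

\title[A short proof of the dichotomy for skew products]{A short proof of the dichotomy for Fatou components of polynomial skew products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Roeder proved that an Axiom-A polynomial skew product of $\CP^2$ either is connected in the sense of Jonsson and has only open balls as Fatou components, or else has a Fatou component whose first homology is infinitely generated. We give a short proof that uses neither currents nor hyperbolic theory. It is based on winding numbers and on a B\"ottcher coordinate at $[0:1:0]$. One further argument shows that the Axiom-A hypothesis can be omitted.
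\end{abstract}

\maketitle

\section{Introduction}

A \emph{polynomial skew product} of degree $d\ge 2$ is a map of $\CC^2$ given by
\[
f(z,w)=(p(z),q(z,w)),
\]
where $p$ and $q$ have total degree $d$, and the coefficients of $z^d$ in $p$ and of $w^d$ in $q$ equal $1$. Such a map extends holomorphically to $\CP^2$. Its \emph{Fatou components} are the components of the largest open subset of $\CP^2$ on which its iterates form a normal family. Besides the Julia set $J_p$ of $p$, there is a Julia set $J_z$ in each vertical line $\{z\}\times\CC$. These sets were studied by Heinemann \cite{Hei}, Jonsson \cite{Jon}, and DeMarco and Hruska \cite{DH}, and over more general bases by Sester \cite{Ses}.

\begin{defn}[Jonsson]
We call $f$ \emph{connected} when $J_p$ and all of the sets $J_z$ with $z\in J_p$ are connected.
\end{defn}

This note gives a new proof of the main theorem of \cite{Roe}. As in that paper, Axiom-A means Axiom-A on $\CP^2$.

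\begin{thm}[Roeder]\label{T:main}
Let $f$ be an Axiom-A polynomial skew product. When $f$ is connected, each of its Fatou components is homeomorphic to an open ball. When $f$ is not connected, it has a Fatou component $\Omega$ for which $H_1(\Omega;\ZZ)$ is not finitely generated.
\end{thm}

The only earlier proof that we know is the original one. For the first assertion it builds a holomorphic motion of $J_z$ out of stable manifolds. This requires a local product structure on the natural extension, control of the critical curve, an induction over the preperiodic Fatou components of $p$, and a separate treatment of the line at infinity. For the second assertion it uses the theory of linking with the Green's current developed by Hruska and Roeder \cite{HR}. Both parts also quote the theorem of \cite{HR} on the basin of $[0:1:0]$.

Our main observation is that it is easier to move the \emph{exterior} of $J_z$. A B\"ottcher coordinate at $[0:1:0]$ gives this motion by one formula, valid over every Fatou component of $p$ and with no hyperbolicity. The same motion handles the case in which only $J_p$ is disconnected. The remaining case comes down to counting the components of a lemniscate. No result of \cite{HR} or \cite{Roe} is assumed. Beyond textbook analysis and topology, we need S\l odkowski's extension theorem, which \cite{Roe} also uses.

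The Axiom-A hypothesis enters at just one step, and after the proof we show how to avoid it there.

\begin{thm}\label{T:general}
The conclusions of Theorem \ref{T:main} hold for every polynomial skew product.
\end{thm}

This settles the question raised in \cite[Remark 4.4]{Roe}. That remark leaves the connected case open and proposes a counterexample in the disconnected case. Example \ref{E:product} explains why the proposed map is not a counterexample.

Several ideas below come from earlier work. Proposition \ref{P:critical} is due to Jonsson \cite[\S 6]{Jon}. The topological conclusions of \S\ref{S:basin} are due to Hruska and Roeder \cite{HR}. So is the strategy of finding loops on which a homological invariant is small but nonzero, and our winding number is an elementary substitute for their linking number. Obtaining balls from S\l odkowski's theorem follows \cite{HR,Roe}. Fiberwise B\"ottcher coordinates appear in \cite{Jon,Ses}, and B\"ottcher coordinates in several variables are treated in general by Buff, Epstein and Koch \cite{BEK}. Moving a basin of infinity by means of its B\"ottcher coordinate is a familiar device in one variable.

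\section{Background on polynomial skew products}\label{S:background}

We put the basic notions of \cite{Jon} in homogeneous form, so that the line at infinity $\Pi=\{T=0\}$ is a fiber like any other. For $x=(Z,T)\in\CC^2$, write $[x;W]$ for the point $[Z:W:T]\in\CP^2$, and write $[x]=Z/T\in\CP^1$ if $x\neq0$. Let $o=[0:1:0]$, and let $\pi:\CP^2\sm\{o\}\to\CP^1$ be the projection $\pi[x;W]=[x]$. The map $f$ lifts to the homogeneous polynomial map
\[
F(x,W)=(P(x),Q_x(W)),\qquad P(x)=\bigl(T^dp(Z/T),T^d\bigr),\quad Q_x(W)=T^dq(Z/T,W/T).
\]
We write $F^n(x,W)=(P^n(x),Q^n_x(W))$. Each $Q^n_x$ is a monic polynomial of degree $d^n$.

Let $G_p=\lim d^{-n}\log^+|p^n|$ be the Green's function of $p$, and put
\[
\nu(Z,T)=|T|\,e^{G_p(Z/T)},\qquad \nu(Z,0)=|Z|.
\]
(Thus $\log\nu$ is the homogeneous Green's function of $P$, as in \cite{HP}.) By the usual properties of $G_p$, the function $\nu$ is continuous, is positive away from $0$, and satisfies
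\[
\nu(\lambda x)=|\lambda|\,\nu(x),\qquad \nu(P(x))=\nu(x)^d.
\]
Moreover, $\log\nu$ is pluriharmonic where $[x]\notin J_p$.

A \emph{unit lift} of a holomorphic map $\tau$ with values in $\CP^1\sm J_p$ is a holomorphic map $s$ into $\CC^2$ with $[s]=\tau$ and $\nu\circ s=1$. On a connected domain, two unit lifts differ by a constant factor of modulus one. On a disc a unit lift always exists. Indeed, choose $a\in J_p$, put $s_0=(\tau,1)/(\tau-a)$, write $\log\nu\circ s_0=\operatorname{Re}u$ with $u$ holomorphic, and take $s=e^{-u}s_0$.

By homogeneity we can fix $R\ge4$ such that
\begin{equation}\label{eq:trap}
|Q_x(W)-W^d|\le\tfrac12|W|^d\quad\text{on}\quad N:=\{(x,W)\ne0 : |W|\ge R\,\nu(x)\}.
\end{equation}
On $N$, the map $F$ at least halves the ratio $\nu(x)/|W|$. Hence $F(N)\subset\inter N$, and $o$ is an attracting fixed point. Its basin consists of the points $[x;W]$ for which the orbit of $(x,W)$ enters $N$. Put
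\[
A=W^s([0:1:0]),\qquad K=\CP^2\sm A,\qquad K_x=\{W:[x;W]\in K\}\quad(x\ne0).
\]
The fiber Julia sets are $J_z=\partial K_{(z,1)}$. The vector $e=(1,0)$ is fixed by $P$. The polynomial $f_\Pi:=Q_e$ is the restriction of $f$ to $\Pi$; its filled Julia set is $K_\Pi:=K_e$, and its Julia set is $J_\Pi=\partial K_\Pi$.

For $x\neq 0$, consider the lemniscates
\[
L_n(x)=\{W:|Q^n_x(W)|<R\,\nu(x)^{d^n}\}.
\]
They satisfy $\overline{L_{n+1}(x)}\subset L_n(x)$ and $K_x=\bigcap_n L_n(x)$. By the maximum principle, $\CC\sm\overline{L_n(x)}$ is connected. So $K_x$ is a nonempty compact set with connected complement. It follows that the components of $\inter K_x$ are topological discs, and that $K_x$ is connected if and only if $\partial K_x$ is. It also follows that $A$ meets each line through $o$ in a connected set, so the basin $A$ is a single Fatou component.

Each component of $L_n(x)$ is a Jordan domain that $Q^n_x$ maps properly onto the disc $L_0(P^n(x))\supset K_{P^n(x)}$. In particular, each component meets $K_x$. By the Riemann--Hurwitz formula, a component mapped with degree $k$ contains $k-1$ critical points, counted with multiplicity. The degrees add up to $d^n$ and there are $d^n-1$ critical points in all, so
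\begin{equation}\label{eq:count}
\#\{\text{components of }L_n(x)\}=1+\#\{\text{critical points of $Q^n_x$ outside }L_n(x)\}.
\end{equation}

Let $C=\{[x;W]:Q_x'(W)=0\}$ be the curve of vertical critical points. It does not contain $o$, so $\pi$ maps each of its irreducible components onto $\CP^1$. If $C\subset K$, then by the chain rule all critical points of $Q^n_x$ lie in $K_x$.

\begin{prop}[Jonsson]\label{P:critical}
The sets $J_z$ with $z\in J_p$ are all connected if and only if $C\subset K$.
\end{prop}

\begin{proof}
If $C\subset K$, then every $L_n(x)$ is connected by \eqref{eq:count}, and hence so is every $K_x$.

Conversely, if $Q_x$ has a critical point outside $K_x$, then some $L_n(x)$ is disconnected by \eqref{eq:count}, and hence so is $K_x$. Thus, if the fibers over $J_p$ are connected, then $C\cap\pi^{-1}(J_p)\subset K$. For each $n$, the function $|Q^n_x(W)|/\nu(x)^{d^n}$ is continuous on the compact curve $C$ and is at most $R$ over $J_p$. Elsewhere it is locally the modulus of a holomorphic function. By the maximum principle it is at most $R$ on all of $C$. Since $n$ is arbitrary, $C\subset K$.
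\end{proof}

\begin{prop}\label{P:fatou}
The Fatou components of $f$ other than $A$ are the components of the open set $(\inter K)\sm\pi^{-1}(J_p)$.
\end{prop}

\begin{proof}
A Fatou component $\Omega\ne A$ lies in $\inter K$. Since $K$ is compact and invariant and omits $o$, the maps $p^n\circ\pi=\pi\circ f^n$ form a normal family on $\Omega$. As $\pi$ has local sections through every point, $\pi(\Omega)$ is disjoint from $J_p$.

Conversely, near a point of $(\inter K)\sm\pi^{-1}(J_p)$ use the coordinates $(z,W)\mapsto[s(z);W]$, where $s$ is a local unit lift of the identity. There the maps $F^n(s(z),W)$ take values in $\{\nu(x)=1,\ |W|\le R\}$, which is a compact subset of $\CC^3\sm\{0\}$. By Montel's theorem the point is in the Fatou set.
\end{proof}

\section{Winding numbers and B\"ottcher coordinates in $W^s([0:1:0])$}\label{S:basin}

The topology of $A$ depends on whether a vertical critical point escapes.

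\begin{prop}\label{P:escape}
If $C\not\subset K$, then $H_1(A)$ is not finitely generated.
\end{prop}

\begin{proof}
Let $\widehat A\subset\CC^3\sm\{0\}$ be the cone over $A$. It is a $\CC^*$-bundle over $A$, so there is an exact sequence $\ZZ\to H_1(\widehat A)\to H_1(A)\to0$. It therefore suffices to show that $H_1(\widehat A)$ is not finitely generated.

Every compact subset of $\widehat A$ is mapped into $N$ by all high iterates of $F$. Given a $1$-cycle $\gamma$ in $\widehat A$, choose $n$ with $F^n(\gamma)\subset N$ and put
\[
\ell(\gamma)=d^{-n}\wind(W\circ F^n\circ\gamma),
\]
where $\wind$ is the winding number about $0$. By \eqref{eq:trap}, this does not depend on $n$. It vanishes on boundaries, because $W\neq0$ on $N$. So $\ell:H_1(\widehat A)\to\QQ$ is a homomorphism. Finitely generated subgroups of $\QQ$ are discrete, so we need only show that $\ell$ takes arbitrarily small positive values.

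Choose $[x_0;c]\in C\cap A$, and $k\ge1$ with $c\notin L_k(x_0)$. Given $n$, choose $x$ with $P^n(x)=x_0$. Counted with multiplicity, the $d^n$ solutions of $Q^n_x(W)=c$ are critical points of $Q^{n+k}_x=Q^k_{x_0}\circ Q^n_x$, and they lie outside $L_{n+k}(x)$. By \eqref{eq:count}, this lemniscate has more than $d^n$ components. For each component $D$, the argument principle gives
\[
\ell(\{x\}\times\partial D)=d^{-(n+k)}\deg\bigl(Q^{n+k}_x|_D\bigr).
\]
These numbers are positive and add up to $1$, so one of them lies in $(0,d^{-n})$.
\end{proof}

Let $B=\{x\in\CC^2:\nu(x)<1\}$. The map $x\mapsto\nu(x)\,x/\|x\|$ takes $B$ homeomorphically onto the Euclidean unit ball. Write $\DD$ for the unit disc and $\DD^*=\DD\sm\{0\}$.

\begin{prop}\label{P:bottcher}
If $C\subset K$, then there is a holomorphic function $\psi$ on $B$, with $\psi(0)=1$, such that
\[
h_x(\zeta):=\psi(\zeta x)/\zeta
\]
maps $\DD^*$ conformally onto $\CC\sm K_x$ whenever $\nu(x)=1$. Consequently, $A$ is biholomorphic to $B$.
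\end{prop}

\begin{proof}
The star-shaped domains $B_n=\{x:R\,\nu(x)^{d^n}<1\}$ increase to $B$. For $x\in B_n$, all roots of the equation $Q^n_x(W)=1$ are simple: they lie outside $K_x$ if $x\ne0$, and the equation is $W^{d^n}=1$ if $x=0$. Hence there is a holomorphic function $\psi_n$ on $B_n$ with
\[
Q^n_x(\psi_n(x))=1,\qquad \psi_n(0)=1.
\]
By \eqref{eq:trap}, $F$ maps $B\times\{|W|>R\}$ into itself, so $|\psi_n|\le R$. By Montel's theorem, a subsequence converges locally uniformly on $B$ to a holomorphic function $\psi$.

Fix $x$ with $\nu(x)=1$, and let $g_n(\zeta)=\psi_n(\zeta x)/\zeta$ on $D_n=\{0<|\zeta|<R^{-1/d^n}\}$. By homogeneity,
\[
Q^n_x(g_n(\zeta))=\zeta^{-d^n}.
\]
So $g_n$ maps $D_n$ into $E_n=\CC\sm\overline{L_n(x)}$. The maps $\zeta^{-d^n}$ on $D_n$ and $Q^n_x$ on $E_n$ are both connected coverings of $\{|W|>R\}$ of degree $d^n$. Therefore $g_n:D_n\to E_n$ is a bijection. The domains $E_n$ increase to $\CC\sm K_x$, and every $g_n$ has a simple pole of residue $1$ at $0$. By Carath\'eodory's kernel theorem \cite[Theorem 1.8]{Pom}, the limit $h_x$ maps $\DD^*$ conformally onto $\CC\sm K_x$.

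Finally, the holomorphic map $y\mapsto[y;\psi(y)]$ sends $0$ to $o$ and $\zeta x$ to $[x;h_x(\zeta)]$. It is thus a bijection from $B$ to $A$, and hence a biholomorphism.
\end{proof}

\section{Proof of the main result}\label{S:main}

We first state the three results that we quote. A \emph{holomorphic motion} of a set $E\subset\CC$ is a family of injections $H_t:E\to\CC$, $t\in\DD$, such that $H_0$ is the inclusion and $t\mapsto H_t(W)$ is holomorphic for each $W\in E$.

\begin{enumerate}
\item[(a)] Every holomorphic motion of $E$ extends to a holomorphic motion of $\CC$ \cite{Slo}, and then $(t,W)\mapsto(t,H_t(W))$ is a homeomorphism of $\DD\times\CC$ \cite{MSS}.
\item[(b)] If $J_p$ is disconnected, then the filled Julia set of $p$ has infinitely many components \cite[Theorem 9.5]{Mil}. By Alexander duality, the first homology of the basin of $\infty$ then has infinite rank.
\item[(c)] If $f$ is Axiom-A, then $f_\Pi$ has no critical point in $J_\Pi$ \cite[Corollary 8.3]{Jon}.
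\end{enumerate}

Suppose that $C\subset K$. Let $U$ be any component of $\CP^1\sm J_p$, let $\tau:\DD\to U$ be a universal covering, and let $s$ be a unit lift of $\tau$. Since $\psi$ is holomorphic, the maps $h_{s(t)}\circ h_{s(0)}^{-1}$ form a holomorphic motion of $\CC\sm K_{s(0)}$. By (a), they extend to homeomorphisms $H_t$ of $\CC$ with
\begin{equation}\label{eq:motion}
H_t\circ h_{s(0)}=h_{s(t)}.
\end{equation}
Define $\Theta:\DD\times\CC\to\pi^{-1}(U)$ by $\Theta(t,W)=[s(t);H_t(W)]$.

\begin{prop}\label{P:product}
The map $\Theta$ is a covering, and it is a homeomorphism if $U$ is simply connected. The Fatou components of $f$ contained in $\pi^{-1}(U)$ are exactly the sets $\Theta(\DD\times V)$, where $V$ is a component of $\inter K_{s(0)}$.
\end{prop}

\begin{proof}
The map $(t,W)\mapsto[s(t);W]$ is the pullback of the covering $\tau$ by $\pi$. Together with (a), this gives the first assertion. By \eqref{eq:motion} we have $\Theta^{-1}(K)=\DD\times K_{s(0)}$, and hence $\Theta^{-1}(\inter K)=\DD\times\inter K_{s(0)}$. A covering maps each component of the preimage of an open set onto a component of that set. The second assertion now follows from Proposition \ref{P:fatou}.
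\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]\mbox{}

\emph{Case 1: $f$ is connected.}
By Proposition \ref{P:critical} we have $C\subset K$, so $A$ is a ball by Proposition \ref{P:bottcher}. Any other Fatou component lies over some component $U$ of $\CP^1\sm J_p$, and $U$ is simply connected because $J_p$ is connected. By Proposition \ref{P:product}, the Fatou component is homeomorphic to a product $\DD\times V$ of two discs, and hence to a ball.

\smallskip
\emph{Case 2: $f$ is disconnected.}
If $C\not\subset K$, then Proposition \ref{P:escape} applies. So assume that $C\subset K$. Then $J_p$ is disconnected, by Proposition \ref{P:critical}. The critical points of $f_\Pi$ lie in $K_\Pi$, so (c) gives
\begin{equation}\label{eq:interior}
\inter K_\Pi\ne\emptyset.
\end{equation}
Let $U\subset\CP^1$ be the basin of $\infty$ for $p$, and normalize so that $\tau(0)=\infty$ and $s(0)=e$. Choose a component $V$ of $\inter K_\Pi$, and consider the Fatou component $\Omega=\Theta(\DD\times V)$. We will show that every loop in $U$ based at $\infty$ has a positive power that lifts to a loop in $\Omega$. It follows that $\pi_*:H_1(\Omega;\QQ)\to H_1(U;\QQ)$ is onto, so $H_1(\Omega)$ has infinite rank by (b).

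Let $\gamma$ be such a loop. Its lift $\tilde\gamma$ to $\DD$ runs from $0$ to $g(0)$, for a deck transformation $g$. Since $s\circ g$ is another unit lift of $\tau$, we have $s\circ g=\rho(\gamma)\,s$ with $|\rho(\gamma)|=1$. This defines a homomorphism $\rho$ on $\pi_1(U,\infty)$.

For large $n$, the loop $p^n\circ\gamma$ lies in a small disc about $\infty$. Let $\sigma$ be a unit lift of the identity on that disc. Near $\tilde\gamma$, both $P^n\circ s$ and $\sigma\circ p^n\circ\tau$ are unit lifts of $p^n\circ\tau$, so they differ by a constant factor. The second takes equal values at the two ends of $\tilde\gamma$, and hence so does the first. This says that
\begin{equation}\label{eq:root}
\rho(\gamma)^{d^n}=1.
\end{equation}

After replacing $\gamma$ by a power, we may thus assume that $s(t)=e$ at the endpoint $t$ of $\tilde\gamma$. By \eqref{eq:motion}, $H_t$ is then the identity on $\CC\sm K_\Pi$. So it permutes the components of $\inter K_\Pi$ and fixes $\partial V$ pointwise. The latter property gives $H_t(V)\supset V$, by the Brouwer degree, and therefore $H_t(V)=V$. For $W\in V$, the path $\Theta(\tilde\gamma,W)$ lies in $\Omega$, projects to $\gamma$, and has both ends in $V\subset\Pi$. Joining its ends within $V$ gives the required loop.
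\end{proof}

The Axiom-A hypothesis was used only to obtain \eqref{eq:interior}. So Theorem \ref{T:general} follows from the next proposition, which is not needed for Theorem \ref{T:main}.

\begin{prop}\label{P:interior}
If $C\subset K$ and $J_p$ is disconnected, then $K_\Pi$ has nonempty interior.
\end{prop}

\begin{proof}
Suppose not. Define $U$, $\tau$, $s$ and $\rho$ as in Case 2; neither their definitions nor \eqref{eq:root} involved $V$. The map $h=h_e$ is the normalized Riemann map of the exterior of $K_\Pi$, so $f_\Pi(h(\zeta))=h(\zeta^d)$. Write
\[
h(\zeta)=\zeta^{-1}\sum_{j\ge0}b_j\zeta^j,\qquad b_0=1.
\]
Since $K_\Pi$ is not a round disc, we can fix $m\ge2$ with $b_m\ne0$.

Let $\gamma$ be any loop in $U$ based at $\infty$, let $t$ be the endpoint of $\tilde\gamma$, and put $\lambda=\rho(\gamma)$. Since $h_{\lambda e}(\zeta)=\lambda h(\lambda\zeta)$, equation \eqref{eq:motion} shows that the homeomorphism $M=\lambda^{-1}H_t$ of $\CC$ satisfies
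\begin{equation}\label{eq:rotate}
M(h(\zeta))=h(\lambda\zeta).
\end{equation}
For $n$ as in \eqref{eq:root}, we get $f_\Pi^n\circ M=f_\Pi^n$ on the dense set $\CC\sm K_\Pi$, and hence everywhere. So $M$ is holomorphic off a finite set. Being a homeomorphism of $\CC$, it is affine. Comparing the coefficients of $\zeta^{-1}$ and $\zeta^{m-1}$ in \eqref{eq:rotate} now gives $\lambda^m=1$.

As this holds for every $\gamma$, the $m$-th power of the second coordinate of $s$ descends to a holomorphic function $\chi$ on $U$. Since $\nu\circ s=1$, we have $|\chi|=e^{-mG_p}$, so $\chi:U\to\DD$ is proper of degree $m$. For regular values $r<1$, the regions $\{|\chi|<r\}$ exhaust $U$, and each is bounded by at most $m$ curves. Hence $H_1(U)$ has rank at most $m$, contrary to (b).
\end{proof}

\section{Examples}

We finish with two examples involving maps that are not Axiom-A.

\begin{example}
Let $f(z,w)=(z^2,w^2+cz^2)$. The ratio $u=w/z$ evolves under $f_\Pi(u)=u^2+c$, so $J_z=zJ_\Pi$ for $|z|=1$. Thus $f$ is connected exactly when $c$ lies in the Mandelbrot set. By Theorem \ref{T:general}, all Fatou components are then balls, including at parabolic, Siegel and Cremer parameters. For $c=i$ the set $K_\Pi$ is a dendrite, which shows that Proposition \ref{P:interior} needs $J_p$ to be disconnected.
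\end{example}

\begin{example}\label{E:product}
The product $f(z,w)=(z^2-6,w^2+i)$ has a Cantor set for $J_p$, and a dendrite for each $J_z$ with $z\in J_p$. So $f$ is disconnected, while $A$ is a ball. It is stated in \cite[Remark 4.4]{Roe} that $A$ is dense in $\CP^2$, which would contradict Theorem \ref{T:general}. However, in the coordinates $t=1/z$, $u=w/z$ the map is
\[
(t,u)\mapsto\left(\frac{t^2}{1-6t^2},\ \frac{u^2+it^2}{1-6t^2}\right).
\]
Hence $[1:0:0]$ is a second superattracting fixed point, and $A$ is not dense. Here $f_\Pi(u)=u^2$, and Case 2 applies with $V=\DD$. It shows that the first homology of the Fatou component containing $[1:0:0]$ has infinite rank.
\end{example}

\end{document}
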